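# On head-on collisions of solitary waves in a Boussinesq-type equation for biomembranes: a proof of inelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The improved Heimburg–Jackson equation models longitudinal waves in biomembranes. Simulations by Engelbrecht, Tamm and Peets (2016) indicate that its solitary waves collide inelastically. Here this is proved for head-on collisions of stable waves under anomalous dispersion, with no smallness assumption. The original Heimburg–Jackson model is included. The solution formed by two approaching waves is constructed and expanded to all orders. For every ratio of the widths, and for all widths outside a discrete set, this solution sends energy ahead of the two waves, so they are not restored. The integrable Boussinesq equation has to be excluded, since the conclusion is false for it.

**Keywords:** Boussinesq-type equations, biomembranes, solitary waves, collisions, inelasticity

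## 1. Introduction

In the linear wave equation two pulses cross without leaving a trace. Boussinesq-type equations keep both directions of propagation and add nonlinear and dispersive terms, whose balance supports solitary waves (Christov et al., 2007). These waves are solitons if a collision changes only their positions. This happens in the integrable Boussinesq equation (Hirota, 1973), but it is not expected in general.

Heimburg and Jackson (2005) described the nerve pulse as a solitary density wave in a biomembrane, and Engelbrecht et al. (2015) added the inertia of the lipids to the model. Engelbrecht et al. (2016) computed head-on collisions in the improved model and concluded from the observed radiation that its waves are not strict solitons. Lautrup et al. (2011) reported similar computations for the original model.

The rigorous theory of such equations covers the stability of one wave (Bona and Sachs, 1988; Freistühler and Höwing, 2013; Bae et al., 2026). For power nonlinearities it also gives solutions resembling a sum of waves at one end of the time axis (Alvarez and Esfahani, 2024). No proof of inelasticity seems to have been published for either biomembrane model.

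Such proofs exist for the one-directional quartic KdV and BBM equations (Martel and Merle, 2011, 2015; Martel et al., 2010). Liu and Yang (2026) have removed all restrictions on the two speeds in the quartic KdV case. From Martel and Merle (2015) we take the idea that the interaction creates an exponential tail which a non-radiating solution cannot carry. Liu and Yang detect such a tail by a Laplace transform when it is not the leading one. In our problem the waves are subsonic, so disturbances travel back and forth between them. The decisive tail is reflected by one wave and transmitted through the other.

After the governing equation (Section 2), three questions are treated:

- (i) the solitary waves and their perturbations, with the statement of the theorem (Section 3);
- (ii) the solution formed by two approaching waves (Section 4);
- (iii) the outcome of the collision (Section 5).

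Section 6 summarises the conclusions and their limits.

## 2. The governing equation

In dimensionless variables the model is
$$u_{tt}=[(1+Pu+Qu^2)u_x]_x-H_1u_{xxxx}+H_2u_{xxtt}.\tag{1}$$
Throughout, $P\ne0$ and $H_1>H_2\ge0$ (anomalous dispersion). Put
$$A=1-H_1\partial_x^2,\quad B=1-H_2\partial_x^2,\quad G(u)=\tfrac P6u^3+\tfrac Q{12}u^4,\quad g=G'.$$
Then (1) reads $\mathcal N(u):=\mathcal Du-\partial_x^2g(u)=0$, where $\mathcal D=B\partial_t^2-A\partial_x^2$ multiplies $e^{\mu x+\sigma t}$ by
$$D(\mu,\sigma)=(1-H_2\mu^2)\sigma^2-(1-H_1\mu^2)\mu^2 .$$

We regard (1) as the system $u_t=v_x$, $Bv_t=(Au+g(u))_x$ for $\mathbf u=(u,v)$. Set
$$e=\tfrac12(u^2+H_1u_x^2+v^2+H_2v_x^2),\qquad m=-uv-H_2u_xv_x,\qquad |m|\le e .$$
The energy space $X$ has norm $\|\mathbf u\|^2=\int e$. The linear flow is unitary on $X$ and the nonlinearity is locally Lipschitz, so the system is locally well posed. The energy $E=\int(e+G)$ and momentum $M=\int m$ are conserved. If $P^2<6Q$, then $E$ controls the norm, and all solutions are global and bounded.

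For a weight $\psi(x,t)$, differentiating $\int\psi m=-\int\psi uBv+H_2\int\psi_xuv_x$ gives
$$\frac d{dt}\int\psi m=\int\psi_tm+\int\psi_x\big[e-G(u)+uB^{-1}g(u)-(H_1-H_2)uB^{-1}u_{xx}\big].\tag{2}$$

We need one property of the complex dispersion curve $D=0$. Where $\operatorname{Re}\sigma>0$ it is locally a graph over $\mu$, since $\partial_\sigma D\neq0$ there.

**Lemma 1.** *Let $0<s<1$. Every point of the curve with $\operatorname{Re}\sigma>s\operatorname{Re}\mu>0$ is joined to points with arbitrarily small $\operatorname{Re}\mu$ by a path on the curve along which these inequalities persist and $\operatorname{Re}\mu$ does not increase.*

*Proof.* By conjugation, and a short vertical move if $\mu$ is real, we may take $\mu$ in the open first quadrant. There $\sigma=\mu\gamma$, where $\gamma^2=(1-H_1\mu^2)/(1-H_2\mu^2)$ and $\operatorname{Re}\gamma>0>\operatorname{Im}\gamma$. Hence $\operatorname{Re}\sigma>\operatorname{Re}\gamma\operatorname{Re}\mu$. With $k=H_2/H_1$ one computes
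$$(1-k)\,\sigma'(\mu)=2\gamma-\gamma^{-1}-k\gamma^3 .$$
At a critical point of $\operatorname{Re}\sigma$ on a vertical line, $\sigma'$ is real. This means $k(4(\operatorname{Re}\gamma)^2-|\gamma|^2)=2+|\gamma|^{-2}$, so
$$4(\operatorname{Re}\gamma)^2>|\gamma|^2+2+|\gamma|^{-2}\ge4 .$$
Also $\operatorname{Re}\gamma>1$ when $\operatorname{Im}\mu$ is large and $\operatorname{Re}\mu$ is bounded. So move vertically to large $\operatorname{Im}\mu$, and then to the left. On the vertical segment the minimum of $\operatorname{Re}\sigma$ lies at an endpoint or a critical point, and therefore exceeds $s\operatorname{Re}\mu$. ∎

## 3. Steady solutions and their perturbations

The subsonic waves described by Engelbrecht et al. (2016) are $\Phi_c=(\phi_c,-c\phi_c)$, evaluated at $y=x-ct$, where
$$\phi_c(y)=-\frac{6(1-c^2)}{P(1+b\cosh\kappa y)},\quad \kappa^2=\frac{1-c^2}{H_1-H_2c^2},\quad b=\sqrt{1-\frac{6Q(1-c^2)}{P^2}}.\tag{3}$$
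We label them by the sign of $c$ and the inverse width $\kappa\in(0,\kappa_*)$. Here $\kappa_*$ is the first value at which $c$ or $b$ vanishes. A wave is called *stable* if it satisfies the usual criterion $dM(\Phi_c)/dc<0$.

**Theorem.** *Let $(Q,H_2)\ne(0,0)$ and $0<\tau\le1$. There is a set $\mathcal X_\tau\subset(0,\kappa_*)$, without accumulation points in this interval, with the following property. Take two stable waves with speeds $c_2<0<c_1$ and inverse widths $\kappa_1$ and $\kappa_2=\tau\kappa_1$. Put $\mathbf R=\Phi_{c_1}(x-c_1t)+\Phi_{c_2}(x-c_2t)$.*

*(a) There is a solution with $\|\mathbf u-\mathbf R\|\to0$ exponentially as $t\to-\infty$. It is the only solution with $\|\mathbf u-\mathbf R\|=O(|t|^{-N_0})$ there, where $N_0$ depends on the two waves.*

*(b) If $\kappa_1\notin\mathcal X_\tau$ and this solution is global and bounded in $X$, then for some $\epsilon>0$*
$$\limsup_{t\to+\infty}\int_{x\notin[(c_2-\epsilon)t,\,(c_1+\epsilon)t]}e\,dx>0 .$$

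Thus the solution does not converge in $X$, at any rate, to the two original waves with shifts $o(t)$. Other initial positions, and the case $\kappa_2>\kappa_1$, follow by translation and reflection. The next lemma extends the stability result of Freistühler and Höwing (2013) to $H_2>0$.

**Lemma 2.** *The wave (3) is stable if $Q\ge0$ and $c^2>1/4$. In particular, all these waves are stable if $P^2\le9Q/2$.*

*Proof.* Let $d=(E-cM)(\Phi_c)$, so that stability means $d''>0$. Put $a=1-c^2$, $\rho^2=H_1-H_2c^2$ and $F=1+b\cosh z$. The profile equation gives $d=\rho^2\int\phi_c'^2=\rho d_0$ and $d_0'=-cI$, where
$$d_0=\frac{36a^{5/2}}{P^2}\int\frac{F'^2}{F^4}dz,\qquad I=\frac{36a^{3/2}}{P^2}\int\frac{dz}{F^2}.$$
Integration by parts gives $d_0\le aI/3$. Since $b$ does not increase with $a$, we have $d_0''\ge(3c^2/a-1)I>0$. Using $\rho^2\ge H_1a$,
$$d''=\rho d_0''+\frac{2H_2c^2I}{\rho}-\frac{H_1H_2d_0}{\rho^3}\ge\rho d_0''+\frac{H_2I}{\rho}\Big(2c^2-\frac13\Big)>0 .$$
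For $Q>0$, existence requires $c^2>1-P^2/(6Q)$, which gives the last claim. ∎

A perturbation $e^{\lambda t}w(y)$ of a wave with $c>0$ satisfies
$$D(\partial_y,\lambda-c\partial_y)w=(Vw)'',\qquad V=g'(\phi_c).\tag{4}$$
Left-going waves are treated by reflecting $x$. For $\operatorname{Re}\lambda>0$ the quartic $D_\lambda(\mu)=D(\mu,\lambda-c\mu)$ has no imaginary root. For small $\lambda>0$ its roots are near $\pm\kappa$ and $\lambda/(c\pm1)$. So there are always two *positive* and two *negative* roots, named by the sign of the real part.

Call the roots *nonresonant* if no two differ by an element of $\kappa\mathbb Z$. Then (4) has two Frobenius bases
$$f^\pm_\mu=e^{\mu y}\Big(1+\sum_{n\ge1}a_n^\pm e^{\mp n\kappa y}\Big),\qquad y\to\pm\infty ,$$
which depend meromorphically on the parameters. Let $T_\mu$ be the coefficient of $f_\mu^+$ in $f^-_\mu$. If $\mu$ has strictly the largest real part, then $T_\mu=\lim_{y\to+\infty}e^{-\mu y}f^-_\mu$. In that case the Volterra equation for $f_\mu^-$ gives
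$$|T_\mu-1|\le\exp\Big(\|V\|_{L^1}\sum_i|\mu_i^2/D_\lambda'(\mu_i)|\Big)-1 .$$

Now let $\kappa,\lambda\to0$ with $\kappa=O(|\lambda|)$. Rescaling the quartic shows that its roots are asymptotic to
$$\lambda/2\quad\text{and the three cube roots of}\quad2\lambda/(H_1-H_2).\tag{5}$$
The sum above is then $O(|\lambda|^{-1/3})$, while $\|V\|_{L^1}=O(\kappa)$. Hence $T_\mu\to1$ for such a dominant root.

## 4. The solution emerging from two distant waves

Write $\Phi_j$, $\phi_j$, $V_j$ for the quantities belonging to the two stable waves. The first lemma follows the scheme of Côte and Friederich (2021).

**Lemma 3.** *The uniqueness assertion in (a) holds. For either wave and $\operatorname{Re}\lambda>0$, the operator in (4) is invertible from $H^4$ to $L^2$.*

*Proof.* The Hessian of $E-cM$ at $\Phi_c$, evaluated on $(r_1,r_2)$, is
$$\langle(A-c^2B+V)r_1,r_1\rangle+\|B^{1/2}(r_2+cr_1)\|_{L^2}^2 .$$
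By Sturm's theorem it has one negative direction and kernel $\partial_x\Phi_c$. Under the stability criterion it is therefore coercive on vectors annihilated by $M'(\Phi_c)$ and $L^2$-orthogonal to $\partial_x\Phi_c$ (Grillakis et al., 1987, Section 3).

The difference $\mathbf r$ of two solutions solves the linear system with potential $V_1+V_2$, up to an error $O(\varepsilon\|\mathbf r\|)$, where $\varepsilon=|t|^{-N_0}$. Write $\mathbf r=\mathbf r^\perp+\sum a_j\partial_x\Phi_j$, with $\mathbf r^\perp$ orthogonal to both $\partial_x\Phi_j$, and put $m_j=M'(\Phi_j)\mathbf r$. For a single wave, $\partial_x\Phi_j$ solves the linearised system and $m_j$ is conserved. Hence
$$|\dot a_j|\le C\|\mathbf r^\perp\|+O(\varepsilon\|\mathbf r\|),\qquad \dot m_j=O(\varepsilon\|\mathbf r\|).$$

Choose smooth functions $\chi_j$ of $x/t$, equal to 1 near $c_j$, with $\chi_1^2+\chi_2^2=1$. Define
$$J=\int e(\mathbf r)+\tfrac12(V_1+V_2)r_1^2-(c_1\chi_1^2+c_2\chi_2^2)\,m(\mathbf r).$$
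In $\dot J$ the terms $\partial_tV_j+c_j\partial_xV_j$ cancel. By the linear version of (2), the cutoffs contribute terms of order $1/|t|$ located between the waves. Combining this with coercivity applied to each $\chi_j\mathbf r^\perp$, we get
$$|\dot J|\le\frac C{|t|}\|\mathbf r^\perp\|^2+O(\varepsilon\|\mathbf r\|^2),\qquad \|\mathbf r^\perp\|^2\le C(J+m_1^2+m_2^2)+O(\varepsilon\|\mathbf r\|^2).$$
Here $C$ depends only on the waves. Let
$$\mathcal K=\sup_{t\le t_0}|t|^{N_0-1}\big(|t|\,\|\mathbf r^\perp\|+|a_1|+|a_2|\big)<\infty .$$
Integration from $-\infty$ gives $\mathcal K\le(CN_0^{-1/2}+o(1))\mathcal K$ as $t_0\to-\infty$. So $\mathbf r=0$ if $N_0$ is large.

The operator in (4) is a compact perturbation of an invertible one. An element $w$ of its kernel has zero integral. It therefore gives a solution of the linearised system in $X$ that decays exponentially as $t\to-\infty$. The preceding argument with one wave shows that $w=0$. ∎

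**Expansions.** Put
$$\xi=x-c_1t,\qquad\eta=c_2t-x,\qquad\Delta=c_1-c_2,\qquad\ell=\xi+\eta=-\Delta t .$$
Call a smooth function on the line *expandable* if, at each end and for every $N$, it equals an exponential polynomial up to $O(e^{-N|y|})$, with all derivatives. Solutions of (4) with an expandable source are expandable.

Let $\mathcal T$ be the algebra of finite sums of products $f(\xi)h(\eta)$ of expandable functions. We use the following terms for $S\in\mathcal T$.

- Expanding the factors $h$ at $+\infty$ gives the *first series* of $S$, with terms $\eta^ke^{-\nu\eta}W(\xi)$. Expanding the factors $f$ gives the *second series*, with $\xi$ and $\eta$ exchanged.
- The two series are *matched*: expanding their coefficients at $+\infty$ gives the same double series.
- The *level* of a term is $\operatorname{Re}\nu$. The level of $S$ is the least level in its two series.
- $S$ is *admissible* if $e^{\nu y}W(y)$ decays exponentially as $y\to-\infty$ for every term of both series. Sums, products and derivatives preserve this property.
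- Expanding the coefficients of the first series at $-\infty$ gives the *tails* $p(x,t)e^{\nu'\xi-\nu\eta}$, with $p$ a polynomial. The *rate* of a tail is $\operatorname{Re}(\nu+\nu')$, and its level is $\operatorname{Re}\nu$.

Suppose that $S$ is admissible, has level at least $N$, and has only tails of rate at least $a$. Then for $N'<N$ and $a'<a$,
$$|S|\le Ce^{-N'\ell}\min(1,e^{a'\xi})\qquad(t\le1).\tag{6}$$
For $\xi,\eta\ge0$ this follows by expanding both factors, since only the products of remainders survive. For $\xi\le0$, expand in $\eta$ to high order and use $e^{-\nu\eta}=e^{-\nu\ell}e^{\nu\xi}$. The region $\eta\le0$ is symmetric. The same argument gives $\|S\|_{H^4}\le Ce^{-N'\ell}$.

Fix a smooth cutoff $\theta$, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$.

**Lemma 4.** *There are real admissible $S_N$ such that $S_N-\phi_1-\phi_2$ has positive level, while $\mathcal N(S_N)$ and $S_{N'}-S_N$ ($N'>N$) have level at least $N$. Their series stabilise to matched formal solutions $U_1$, $U_2$ of (1). The tails of $S_N$ are those of $U_1$ of level below $N$, together with further terms of $\phi_2$. The solution in (a) exists, and*
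$$\|u-S_N\|_{H^1}\le C_Ne^{-(N-1)\ell}\qquad(t\to-\infty).\tag{7}$$

*Proof.* Start from $S=\phi_1(\xi)+\phi_2(\eta)$, and suppose that $\mathcal N(S)$ has level $n>0$.

First consider the terms of its double series in which both exponents have real part $n$. For these $\operatorname{Re}\mu=0<\operatorname{Re}\sigma$, so $D\ne0$. We cancel them by adding to $S$ an exponential polynomial times $\theta(\xi)\theta(\eta)$.

The remaining terms of level $n$ in the first series have the form $t^ke^{\lambda t}F(\xi)$, where $\lambda=\Delta\nu$ and $F$ decays at both ends. By Lemma 3 we solve (4) for them, in descending powers of $t$. We add the result to $S$, multiplied by $\theta(\eta)$. This correction is admissible, and its second series has level above $n$. The second wave is treated in the same way, after which the residual has level above $n$.

We check that the levels tend to infinity. All nonzero exponents arise from $\kappa_1,\kappa_2$ by addition and by *reflections* $\nu\mapsto\nu-\mu$, where $\mu$ is a negative root at $\lambda=\Delta\nu$.

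The function $\lambda=c\mu\pm\mu\gamma(\mu)$ is imaginary for imaginary $\mu$. Suppose $|\operatorname{Re}\mu|\le1/(2\sqrt{H_1})$. The mean value theorem bounds $\operatorname{Re}\lambda$ by $C|\operatorname{Re}\mu|$ if $H_2>0$, and by $C(1+|\mu|)|\operatorname{Re}\mu|$ if $H_2=0$. In the latter case $|\mu|\le C|\lambda|^{1/2}$, so $|\nu|=O(j^2)$ after $j$ reflections.

In both cases the $j$-th reflection of a given exponent raises the real part by at least a constant times $1/j$. Such chains therefore pass any given level in a bounded number of steps. Induction on the level, in steps of $\kappa_2$, handles the sums. So only finitely many exponents lie below any level, and we let $S_N$ be the first iterate whose residual has level at least $N$.

Existence now follows as in Côte and Le Coz (2011). With $\Omega^2=-\partial_x^2AB^{-1}$, the remainder $r=u-S_N$ should satisfy
$$r(t)=\int_{-\infty}^t\frac{\sin((t-t')\Omega)}{\Omega}B^{-1}\big[\partial_x^2(g(S_N+r)-g(S_N))-\mathcal N(S_N)\big]dt'.$$
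The operator $\Omega^{-1}B^{-1}\partial_x^2$ is bounded. For large $N$ and very negative $t$, the right side is a contraction in the norm $\sup e^{(N-1)\ell}\|r\|_{H^4}$. The component $v$ is recovered by integrating its equation from $-\infty$. By Lemma 3 the solution does not depend on $N$. ∎

This proves part (a).

## 5. Interaction of solitary waves

### 5.1. A non-radiating solution has no fast tails

Put $s_0=|c_2|$. A tail has the form $p\,e^{\mu x+\sigma t}$ with $\mu=\nu+\nu'$ and $\sigma=s_0\mu-\Delta\nu'$. Call it *fast* if $\operatorname{Re}\nu'<0$, that is, if $\operatorname{Re}\sigma>s_0\operatorname{Re}\mu$. Otherwise call it *slow*. Products of slow tails are slow. The level of a slow tail is at most its rate, so only finitely many slow tails have rate below a given bound.

**Lemma 5.** *Suppose that the solution in (a) is global and bounded, and that $\int_{x<-st}e\,dx\to0$ as $t\to+\infty$ for every $s>s_0$. Then $U_1$ has no fast tails.*

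*Proof. Step 1: exterior decay.* In (2) take
$$\psi=(1+e^{\alpha(x+s|t|+R)})^{-1},\qquad R\ge0,$$
with $s\in(s_0,1)$ for $t>0$ and $s\in(c_1,1)$ for $t<0$. Put $\omega=-\psi_x$ and $z=B^{-1}u$. For small $\alpha$ the operator $B^{-1}$ is bounded on $L^2(\omega\,dx)$, and
$$-\int\omega uB^{-1}u_{xx}=\int\omega(z_x^2+H_2z_{xx}^2)-\tfrac12\int\omega_{xx}z^2\ge-C\alpha^2\int\omega u^2 .$$
Also $|\psi_tm|\le s\omega e$. For small $\alpha$, depending only on $1-s$, we obtain
$$-\frac d{dt}\int\psi m\ge\frac{1-s}2\int\omega e-C\int\omega|u|^3 .$$

By the hypothesis and (a), $\int\psi m\to0$ as $t\to\pm\infty$. Moreover, $u$ is uniformly small for $x<-s'|t|-R_0$, where $s'$ is slightly below $s$ and $R_0$ is large. In that region the cubic term is absorbed. The complement contributes $O(e^{-\alpha R})$ to its time integral. Hence $\iint\omega e\le Ce^{-\alpha R}$.

Since $u$ is bounded in $H^1$ and $u_t$ in $H^{-1}$, the function $u$ is uniformly Hölder continuous. So there is $\alpha_0>0$ such that, for every $\epsilon>0$,
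$$|u|\le C_\epsilon e^{-\alpha_0\eta+\epsilon t}\quad(t\ge-1),\qquad |u|\le Ce^{\alpha_0(x+|t|)}\quad(t\le1).\tag{8}$$

*Step 2: all rates are at least $\alpha_0$.* Suppose a tail has level $n$ and rate $a_0<\alpha_0$, and choose $a\in(a_0,\alpha_0)$. On the half-strip $|\xi+J\ell|\le1$, $\ell\ge1$, this tail has exponential size $e^{-(a_0J+n)\ell}$.

On the same set, both $u$ and the part of $S_N$ left after removing the tails of rate at most $a$ are $O(e^{-(aJ-C)\ell})$. Here $C$ does not depend on $J$ or $N$. Take $J$ large and then $N$ large, and use (7). We obtain an exponential polynomial that is exponentially smaller on a half-strip than one of its terms. This is impossible.

*Step 3: an induction on the rate.* Define three classes of functions.

- $f\in\mathcal F(a)$ if $e^{\alpha\eta-\epsilon t}f\in L^2(t>-1)$ for all $0<\alpha<a$ and $\epsilon>0$.
- $f\in\mathcal P(a,K)$ if $e^{-\alpha x+K|t|}f\in L^2(t<1)$ for all $0<\alpha<a$.
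- $f\in\mathcal W(a,K)$ if $e^{-\alpha x-\beta t}f\in L^2(\mathbb R^2)$ for all $(\alpha,\beta)$ in $\Gamma(a,K)=\{0<\alpha<a,\ s_0\alpha<\beta<K\}$.

For $f\in\mathcal W(a,K)$, the transform $\hat f=\iint e^{-\mu x-\sigma t}f$ is holomorphic in the tube over $\Gamma(a,K)$.

Let $Z_a$ be $\theta(\eta)$ times the sum of the slow tails of $U_1$ of rate below $a$. Consider the following assertion.

> $\mathcal H(a)$: all fast tails have rate at least $a$; $u-Z_a\in\mathcal F(a)$; and for every $K$, $u-S_N\in\mathcal P(a,K)$ for all large $N$.

Put $\delta=\alpha_0/2$. Then $\mathcal H(\delta)$ follows from Step 2 and (8), with (7) interpolated against (6) and (8) for the last part. It remains to pass from $a$ to $a'=a+\delta$.

Assume $\mathcal H(a)$ and put $Z=Z_{a'}$. In the identity $\mathcal N(U_1)=0$, nonlinear terms of rate below $a'$ are products of tails of rate below $a$, and so are slow. It follows that $\mathcal N(Z)\in\mathcal F(a')$, and that every fast tail of rate below $a'$ is annihilated by $\mathcal D$. Let $Y_N$ be the sum of those fast tails that have rate below $a'$ and level below $N$.

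A fast tail of $\mathcal N(S_N)$ has level at least $N$, so it comes from a product with a fast factor. Its rate is thus at least $a'$. The slow tails of $\mathcal N(S_N)$ have rate at least $N$. By (6), $\mathcal N(S_N)\in\mathcal P(a',K)$ for large $N$.

Since $g$ vanishes to second order, (6) and (8) give a gain of $\delta$ in spatial decay:
$$g(u)-g(Z)\in\mathcal F(a'),\qquad g(u)-g(S_N)\in\mathcal P(a',K)\quad(N\text{ large}).$$

Let $\chi(t)$ be smooth, equal to 1 for $t\le-\frac12$ and to 0 for $t\ge\frac12$. Then
$$r=\chi(u-S_N)+(1-\chi)(u-Z)\in\mathcal W(a,K).$$
On $|t|\le\frac12$, the function $S_N-Z-Y_N$ decays as $x\to-\infty$ at every rate below $a'$. Collecting terms gives
$$\mathcal Dr=\partial_x^2F+F_0-\mathbf 1_{x<0}\,\mathcal D(\chi Y_N),\qquad F,F_0\in\mathcal W(a',K).$$
Put $\Theta=\mu^2\hat F+\hat F_0$, and let $\Psi$ be the transform of $\mathbf 1_{x<0}\mathcal D(\chi Y_N)$. Then $D\hat r=\Theta-\Psi$ over $\Gamma(a,K)$. The function $\Theta$ is holomorphic over $\Gamma(a',K)$, and $\Psi$ is meromorphic.

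*Step 4: the fast tails vanish.* Suppose there is a fast tail of rate below $a'$, with exponent $(\mu_0,\sigma_0)$ and top term $x^jy(t)e^{\mu_0x}$. Since $\mathcal D$ annihilates the tail, $(\mu_0,\sigma_0)$ lies on the dispersion curve and $y=y_0e^{\sigma_0t}$ with $y_0\neq0$. No other tail in $Y_N$ has the same $\mu_0$.

For large $N$, the restriction of $\Psi$ to the curve has a pole of order $j+1$ at this point. Indeed, its leading coefficient is a nonzero multiple of
$$y_0(1-H_2\mu_0^2)\int(\chi''+2\sigma_0\chi')\,dt=-2y_0\sigma_0(1-H_2\mu_0^2)\ne0 .$$
Choose $K$ so large that the path of Lemma 1 lies over $\Gamma(a',K)$, and then choose $N$ large. On the part of the curve over $\Gamma(a,K)$ we have $\Theta=\Psi$. This identity continues along the path and contradicts the pole. Hence $Y_N=0$ for all $N$.

*Step 5: division.* Now (6) shows that $\chi(S_{N'}-S_N)$ and its derivatives lie in $\mathcal W(a',K)$ for large $N<N'$. So the values of $\Theta$ on the curve over $\Gamma(a',K)$ do not change when $N$ increases. For any given point we can enlarge $K$ and $N$ until the path of Lemma 1 fits. It follows that $\Theta$ vanishes on the whole curve over $\Gamma(a',K)$. Since $D$ has no repeated factor, $\hat r=\Theta/D$ is holomorphic in that tube.

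The Malgrange–Ehrenpreis inequality (Hörmander, 1983, Section 7.3) states that, for $f$ holomorphic in a ball of fixed radius centred at $\zeta$,
$$|f(\zeta)|\sum_k|\partial^kD(\zeta)|\le C\|Df\|_{L^2(\text{ball})}.$$
Here the sum over all derivatives is at least a constant times $1+|\mu|^2$. Plancherel's theorem and the Paley–Wiener theorem give $r\in\mathcal W(a',K)$. This proves $\mathcal H(a')$.

Thus $\mathcal H(a)$ holds for arbitrarily large $a$, and no fast tail exists. ∎

### 5.2. Reflection and transmission by one wave

Fix $\tau$ and regard $\kappa=\kappa_1$ as the parameter. Note that $\kappa_2$ is a positive root for the first wave at $\lambda=\Delta\kappa_2$, corresponding to the mode $e^{-\kappa_2\eta}$.

**Lemma 6.** *Let $(Q,H_2)\neq(0,0)$. For all $\kappa$ outside a set without accumulation points in $(0,\kappa_*)$, the roots for the first wave at $\lambda=\Delta\kappa_2$ are nonresonant, and $f^+_{\kappa_2}$ does not decay at $-\infty$.*

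*Proof.* By (5), no given resonance holds for small $\kappa$. Locally only finitely many are possible, so by analyticity the resonant values are isolated.

If the second assertion failed on a set with an accumulation point, the coefficient of some $f_\mu^-$ in $f^+_{\kappa_2}$, with $\mu$ negative, would vanish identically. This identity continues along the interval to small $\kappa$. We show that it is impossible.

With $z=\kappa y$, equation (4) becomes
$$\partial_z^2\big[w''+(\mathcal V_b-1)w+h(qw'-pw)\big]=qw'-pw,\tag{9}$$
where
$$\mathcal V_b=\frac6{1+b\cosh z}-\frac{6(1-b^2)}{(1+b\cosh z)^2},\quad h=H_2\kappa^2,\quad p=\frac{\tau^2\Delta^2}{1-c_1^2},\quad q=\frac{2\tau c_1\Delta}{1-c_1^2}.$$
The parameters are meromorphic in $\kappa^2$ near 0. One exponent at infinity is $\tau$. By (5) the other three behave like the cube roots of a constant times $\kappa^{-2}$, so one circuit of $\kappa^2$ around 0 permutes them cyclically. All three corresponding coefficients therefore vanish, and
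$$f^+_{\kappa_2}\ \text{is proportional to}\ f^-_{\kappa_2}.\tag{10}$$
Write $f^\pm_{\kappa_2}=e^{\tau z}W^\pm(\zeta)$ with $\zeta=e^z$. The functions $W^-$ and $W^+$ are holomorphic at $\zeta=0$ and $\zeta=\infty$ respectively.

*Single-valuedness for $Q=0$.* Here $b=1$, and the only other singular point is $\zeta=-1$. So $W^\pm$ are holomorphic on the two sides of the unit circle. By (10), suitable multiples of them join into a single-valued function $W$ on the sphere minus this point.

*Single-valuedness for $Q\ne0$.* Now $\kappa^2$ is a Möbius function of $b^2$, and $p,q,h$ are rational in $b^2$ and $\Pi=c_1|c_2|$. The potential is regular on the real $z$-axis for complex $b\notin[-1,0]$. So (10) continues meromorphically over this slit plane. We claim that it then holds at both $(b,\Pi)$ and $(-b,\Pi)$ for generic $b>1$.

For $\tau=1$ this is clear, since $\Pi=c_1^2$ is even in $b$. For $\tau<1$, the function $\Pi^2$ has a simple zero at $\kappa^2=1/H_1$. It also has a simple zero at $\kappa^2=1/(H_1\tau^2)$ if $H_2=0$, or a simple pole at $\kappa^2=1/(H_2\tau^2)$ if $H_2>0$. At these two points $b^2$ is finite, and it is nonzero at one of them at least. Thus $\Pi$ has a branch point off the slit. Its Riemann surface over the slit plane is connected, which proves the claim.

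For $b>1$ the two poles of $\mathcal V_b$ lie on the unit circle $|\zeta|=1$ and divide it into two arcs. Relation (10) for $b$ makes $W^+$ and $W^-$ proportional across the arc containing $\zeta=1$. Since $\mathcal V_{-b}(z)=\mathcal V_b(z+i\pi)$, relation (10) for $-b$ makes them proportional across the other arc.

At each pole $z_0$ we have $\mathcal V_b\sim-6(z-z_0)^{-2}$. So (9) has a regular singular point there, with exponents $-2,2,3,3$. Its local monodromy has only the eigenvalue 1, which forces the two proportionality constants to agree. Again we obtain a single-valued $W$.

*The contradiction.* In both cases $w=e^{\tau z}W$ is meromorphic near each pole, say $w=\sum a_k(z-z_0)^k$, and we may assume $pq\ne0$. The right side of (9) is a second derivative, so it has no terms of order $-1$ or $-2$. Hence $a_{-1}=a_{-2}=0$. For $Q\neq0$ this removes the pole.

For $Q=0$ we have $\mathcal V_1=-12(z-z_0)^{-2}+O(1)$, and the exponents are $-3,2,3,4$. The terms of order $-6$ in (9) give $6a_{-2}+3hq\,a_{-3}=0$. Since $H_2>0$ in this case, $a_{-3}=0$ as well.

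So $W$ is holomorphic on the whole sphere, and hence is a nonzero constant. Then (9) gives $(\mathcal V_be^{\tau z})''=0$, which is false. ∎

Next, fix an integer $n\ge1$ and let $-\mu$ be a negative root for the second wave at $\lambda=n\Delta\kappa_1$. The associated mode is
$$e^{-n\kappa_1\xi-\nu\eta},\qquad\nu=n\kappa_1+\mu .\tag{11}$$
Thus $\mu$ is a positive root for the first wave at $\lambda=\Delta\nu$. Let $\mu^+$ be the other positive root there.

**Lemma 7.** *For each $n$, and all $\kappa$ outside a set without accumulation points in $(0,\kappa_*)$, these last roots are nonresonant and $T_{\mu^+}\neq0$, for both choices of $\mu$. The same holds with the waves exchanged.*

*Proof.* The two choices of $\mu$ form a two-sheeted branched cover of a complex neighbourhood of $(0,\kappa_*)$. On it, $\mu^+$ is analytic and $T_{\mu^+}$ is meromorphic. Every component of the cover reaches small $\kappa$, so it suffices to examine that limit.

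By (5), $|\mu|$ is of order $\kappa^{1/3}$ and $\arg\mu\to\pm\pi/3$, while $\Delta\nu\sim2\mu$. Apply (5) again at $\lambda=\Delta\nu$. The root $\mu$ is the small one, and $\mu^+$ is the large root with argument near $\pm\pi/9$. So $\mu^+$ is dominant and $T_{\mu^+}\to1$. All differences of roots are much larger than $\kappa$, so no given resonance holds identically. ∎

### 5.3. Proof of part (b)

Let $L=\kappa_2+\max|\mu_i|$, where the $\mu_i$ are the roots in Lemma 6. Define $\mathcal X_\tau$ as the set of $\kappa$ at which Lemma 6 fails, or Lemma 7 fails for some $n\le L/\kappa_2$. This bound on $n$ is locally bounded in $\kappa$, so $\mathcal X_\tau$ has no accumulation point in $(0,\kappa_*)$.

Let $\kappa\notin\mathcal X_\tau$, and suppose that the limit in (b) vanishes for every $\epsilon$. Apply Lemma 5 to $u(x,t)$ and to $u(-x,t)$; its proof does not use the ordering of the widths. We find that all coefficients of $U_1$ and $U_2$ grow at most polynomially at $-\infty$.

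Call a term of $U_1$ *regular* if $k=0$ and $\nu$ is a nonnegative integer multiple of $\kappa_2$. For $U_2$ use $\kappa_1$ instead.

Suppose irregular terms exist. Take one of least level among both series, with the largest $k$ for its exponent. Say it is $\eta^ke^{-\nu\eta}W(\xi)$ in $U_1$; the other case is symmetric. Products of lower terms are regular, so $w=e^{\nu\xi}W$ solves the homogeneous equation (4) with $\lambda=\Delta\nu$.

The function $w$ decays at $-\infty$. By Lemma 3 it cannot decay at $+\infty$, so its leading exponent there is a positive root $\mu$. By matching, $\nu-\mu$ is an exponent of $U_2$ of smaller level, so the corresponding term is regular. Hence $\nu=n\kappa_1+\mu$. Here $n\ge1$, because $\phi_2$ contributes only regular terms to $U_1$. This is the situation (11).

At $-\infty$ the leading exponent of $w$ is a positive root. Its real part is at least $\operatorname{Re}\nu$, since $W$ grows at most polynomially. As $\operatorname{Re}\nu>\operatorname{Re}\mu$, this root is $\mu^+$, and it is strictly dominant. If the roots are nonresonant, $w$ is therefore a multiple of $f^-_{\mu^+}$. But $w$ grows only like $e^{\mu\xi}$ at $+\infty$, so $T_{\mu^+}=0$.

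Thus Lemma 7 fails for this $n$, which forces $n>L/\kappa_2$. We conclude that *every irregular term has level above $L$*.

Finally, consider the term $e^{-\kappa_2\eta}W(\xi)$ of $U_1$. It is nonzero by matching with $\phi_2$, and it has the lowest positive level. So $w=e^{\kappa_2\xi}W$ solves (4) at $\lambda=\Delta\kappa_2$ and decays at $-\infty$. By Lemma 6 it is not a multiple of $f^+_{\kappa_2}$, so it contains $f^+_\mu$ for another root $\mu$.

By matching and nonresonance, $\kappa_2-\mu$ is then an irregular exponent of $U_2$. Its level is at most $L$. This contradiction proves the theorem. ∎

## 6. Final remarks

The analysis leads to the following conclusions.

- For $P^2\le9Q/2$, stability and global boundedness are automatic. This includes $P=-10$, $Q=40$, used by Engelbrecht et al. (2016). Symmetric collisions correspond to $\tau=1$.
- In the same range, the outcome for $\kappa_1\notin\mathcal X_\tau$ cannot be a pure pair of counter-propagating waves (3) with new speeds either. Along the family, $|M|$ decreases with $|c|$ and $dE=|c|\,d|M|$. Conservation of $M$ and $E$ then forces the original speeds.
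- The exclusion of $Q=H_2=0$ is necessary. In that case Hirota's formula
$$u=-\frac{12H_1}{P}\,\partial_x^2\log\big(1+e^{\kappa_1\xi}+e^{\kappa_2\eta}+\varrho\, e^{\kappa_1\xi+\kappa_2\eta}\big)$$
gives elastic head-on collisions of small waves, for which the constant $\varrho$ is close to 1. Either the cubic term or the inertial term alone destroys this property.

Several questions remain open. The set $\mathcal X_\tau$ is not shown to be empty. Uniqueness of the incoming solution is proved only under a polynomial convergence rate, although no rate is assumed after the collision. The escaping energy is not estimated, and it may be carried by dispersive waves or by a faster solitary wave. Overtaking collisions and the case $H_1\le H_2$ are not treated.
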